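\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lott}{\Delta_0}
\newcommand{\wpr}{\succsim}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\meu}{\textsc{meu}}
\newcommand{\dm}{\textsc{dm}}

\title{A finite-dimensional proof of\\
the costly ambiguity perception representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

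\begin{document}
\maketitle

\begin{abstract}
  Akita and Nakamura characterize a decision maker who ranks lotteries of acts
  as if she chose a set of priors at a cost.
  We prove their characterization, under the same axioms,
  by a short finite-dimensional argument.
  At a given lottery, a subgradient assigns a marginal value
  to each act in the support.
  The priors under which each of these acts is worth at least its marginal value
  form an optimal set, as linear programming duality shows.
  We also give a short derivation of their identification theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the maxmin expected utility (\meu) model of \citet{GS1989},
a decision maker (\dm) holds one set of priors for all prospects.
\citet{AN2026} let her choose the set, her \emph{ambiguity perception},
separately for each lottery $P$ over acts and charge her for the choice.
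Her utility is
\[
  \max_{M\in\bM}\Bigl[
    \int\Bigl(\min_{\mu\in M}\int u\circ f\,d\mu\Bigr)\,dP(f)-c(M)\Bigr].
\]
Their main theorem characterizes this model by seven axioms.

The axioms make utility convex in $P$.
The difficulty is to support it, at each lottery,
by an affine function of the expected {\meu} form.
Akita and Nakamura embed lotteries in a Banach lattice,
take subgradients in its dual, and prove that
suitably selected subgradients come from sets of priors.
Their argument must handle a domain with empty interior,
and it passes through about twenty intermediate results.

This paper instead writes down a supporting set of priors.
To see how, let $f$ and $g$ be bets that pay one util on red and on blue,
respectively, in a two-color urn.
Suppose that the lottery giving $f$ with probability $a$,
$g$ with probability $b$, and zero otherwise is worth $\max\{a,b\}/2$,
as in the example in Section~3.2 of \citet{AN2026}.
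Where $a=b$, this function has the subgradient $(1/4,1/4)$.
Read its coordinates as lower bounds on the expected utilities of $f$ and $g$.
The priors that respect both bounds give red a probability in $[1/4,3/4]$,
and this interval is an optimal perception.

The same recipe works for every lottery and every preference
satisfying the axioms.
Given marginal values $v_1,\dots,v_n$ of the acts $f_1,\dots,f_n$ in a lottery,
take \emph{all} priors under which each $f_i$
has expected utility at least $v_i$.
By linear programming duality, the resulting {\meu} value of any other act
is the value, at the prices $v_i$,
of a combination of $f_1,\dots,f_n$ and a constant that the act dominates.
The axioms imply that the {\dm} weakly prefers the act to this combination.
Hence, a subgradient inequality in $n$ variables extends to all lotteries.

Section~\ref{sec:model} sets up the model.
Section~\ref{sec:fnd} states the characterization (Theorem~\ref{thm:rep})
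and the accompanying identification result (Theorem~\ref{thm:id}).
Both statements are due to \citet{AN2026}; our contribution is the proofs.
Section~\ref{sec:disc} describes the scope and the sources of the method.

The Appendix contains the proofs.
That of Theorem~\ref{thm:rep} needs one proposition and two lemmas,
and it ends with Appendix~\ref{subsec:pf_rep}.

\section{Model}\label{sec:model}

\subsection{Primitives}

Write $\lott(Y)$ for the probability measures with finite support on a set $Y$,
and $\delta[y]$ for the point mass at $y$.
There is a finite state space $\Omega$ with at least two elements
and a set $X$ of consequences.
The set of \emph{acts} is $\cF=\lott(X)^\Omega$,
and members of $\lott(X)$ double as constant acts.
The primitive is a binary relation $\wpr$
on the set $\lott(\cF)$ of \emph{lotteries},
with indifference $\sim$ and strict preference $\succ$.

Acts are mixed state by state, and lotteries are mixed as measures.
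Thus, $\delta[\lambda f+(1-\lambda)g]$ randomizes \emph{ex post},
whereas $\lambda\delta[f]+(1-\lambda)\delta[g]$ randomizes \emph{ex ante}.

\subsection{Representation}

Let $\Delta(\Omega)$ be the simplex of priors, and let $\bK$ be the space
of its nonempty compact convex subsets under the Hausdorff metric.
Let $\Phi=\R^\Omega$, ordered coordinatewise.
A real number also stands for the corresponding constant vector.
For $M\in\bK$ and $\phi\in\Phi$, put
\[
  H_M(\phi)=\min_{\mu\in M}\mu\cdot\phi .
\]
For $V\colon\Phi\to\R$ and a finitely supported signed measure $x$ on $\Phi$,
put $\pair{V,x}=\sum_\phi x(\phi)V(\phi)$.

Call $u\colon\lott(X)\to\R$ a \emph{vNM function}
if it is mixture linear and not constant.
Given $u$, let $P_u\in\lott(\Phi)$ be the distribution of $u\circ f$ under $P$.
The expected {\meu} value of $P$ under $M$ is then $\pair{H_M,P_u}$.
A \emph{cost structure} $(\bM,c)$ consists of
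a nonempty compact set $\bM\subseteq\bK$ and
a lower semicontinuous function $c\colon\bM\to[0,\infty]$
that has infimum zero and is nonincreasing with respect to inclusion.

\begin{definition}
  A surjective vNM function $u$ and a cost structure $(\bM,c)$ form a
  \emph{costly ambiguity perception representation} of $\wpr$
  if $\wpr$ is represented by
  \begin{equation}\label{eq:rep}
    P\mapsto\max_{M\in\bM}\bigl[\pair{H_M,P_u}-c(M)\bigr].
  \end{equation}
\end{definition}

\section{Foundations}\label{sec:fnd}

\subsection{Characterization}\label{subsec:char}

The following are the axioms of \citet{AN2026}.
Each is required for all lotteries $P,Q,R$, acts $f,g$,
constant acts $p,q$, and weights $\kappa,\lambda\in[0,1]$.

\begin{axiom}[Regularity]\label{ax:reg}
  $\wpr$ is complete and transitive, and $\succ$ is nonempty.
  Moreover, $\wpr$ is mixture continuous: both
  $\{\alpha\in[0,1]\mid\alpha Q+(1-\alpha)R\wpr P\}$ and
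  $\{\alpha\in[0,1]\mid P\wpr\alpha Q+(1-\alpha)R\}$ are closed.
\end{axiom}

\begin{axiom}[Monotonicity]\label{ax:mon}
  $\lambda\delta[f]+(1-\lambda)P\wpr\lambda\delta[g]+(1-\lambda)P$
  whenever $\delta[f(\omega)]\wpr\delta[g(\omega)]$ in every state $\omega$.
\end{axiom}

\begin{axiom}[Attraction to ex post randomization]\label{ax:post}
  \[
    \kappa\delta[\lambda f+(1-\lambda)g]+(1-\kappa)P
    \wpr\kappa\lambda\delta[f]+\kappa(1-\lambda)\delta[g]+(1-\kappa)P.
  \]
\end{axiom}

\begin{axiom}[Indifference to randomization timing of constant acts]
  \label{ax:time}
  The two lotteries in Axiom~\ref{ax:post} are indifferent
  when $g$ is a constant act.
\end{axiom}

\begin{axiom}[Ex ante aversion to randomization]\label{ax:ante}
  $P\wpr Q$ implies $P\wpr\lambda P+(1-\lambda)Q$.
\end{axiom}

\begin{axiom}[Independence of constant acts]\label{ax:ind}
  If $\lambda P+(1-\lambda)\delta[p]\wpr\lambda Q+(1-\lambda)\delta[p]$,
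  the same ranking holds with $q$ in place of $p$.
\end{axiom}

\begin{axiom}[Unboundedness]\label{ax:ubd}
  If $\delta[p]\succ\delta[q]$, then some constant acts $p',q'$ satisfy
  $\half\delta[p']+\half\delta[q]\wpr\delta[p]$ and
  $\delta[q]\wpr\half\delta[p]+\half\delta[q']$.
\end{axiom}

\begin{theorem}[Akita and Nakamura]\label{thm:rep}
  Axioms~\ref{ax:reg}--\ref{ax:ubd} are necessary and sufficient
  for $\wpr$ to have a costly ambiguity perception representation.
\end{theorem}

Our proof of sufficiency has three parts.
First, standard arguments give $u$ and, for each lottery $P$,
a constant act $\bar P$ with $\delta[\bar P]\sim P$.
We put $U(P_u)=u(\bar P)$ (Lemma~\ref{lem:U}).

Second, we remove the requirement that weights sum to one
(Lemma~\ref{lem:W}).
By Axiom~\ref{ax:time}, the {\dm} does not mind
if an act's probability is halved and its utilities are doubled,
with the spare probability going to utility zero.
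So $U$ extends to a function $W$ of finitely supported measures of any mass.
This function is convex.
It also has a substitution property:
if $\psi\ge\sum_ia_i\phi_i+t$ with $a_i\ge0$,
then $\delta[\psi]$ contributes at least as much to $W$
as $\sum_ia_i\delta[\phi_i]$ together with $t$ utils.

Third, given $P_u=\sum_iw_i\delta[\phi_i]$ with positive weights,
we take a subgradient $v$ of $a\mapsto W(\sum_ia_i\delta[\phi_i])$
at the point $w$, which is interior to $\R^n_+$.
Proposition~\ref{prop:key}, the key step, shows that the polytope
\begin{equation}\label{eq:M}
  M=\{\mu\in\Delta(\Omega)\mid\mu\cdot\phi_i\ge v_i
    \text{ for }i=1,\dots,n\}
\end{equation}
is nonempty and that $H_M$ supports $W$ at $P_u$ on the whole domain.
The representation follows, with $\bM=\bK$ and the cost function
\begin{equation}\label{eq:cost}
  c^\star_u(M)=\sup_{P\in\lott(\cF)}\bigl[\pair{H_M,P_u}-u(\bar P)\bigr].
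\end{equation}

\subsection{Identification}\label{subsec:id}

\citet{AN2026} use their apparatus a second time to identify the parameters.
It can be avoided there too.
Nothing in this subsection is needed for Theorem~\ref{thm:rep}.

Members of $\bK$ are mixed in the Minkowski sense,
and a cost structure is \emph{convex} when both of its components are.
Write $u\approx u'$ when $u'$ is a positive affine transformation of $u$.
Write $P\wpr^*Q$ when $\lambda P+(1-\lambda)R\wpr\lambda Q+(1-\lambda)R$
for all $\lambda\in(0,1]$ and all lotteries $R$.
A surjective vNM function $u$ and a nonempty compact convex set
$\bM\subseteq\bK$ form a \emph{multi-{\meu} representation} of a relation
if the relation holds from $P$ to $Q$ exactly when
$\pair{H_M,P_u}\ge\pair{H_M,Q_u}$ for all $M\in\bM$.

\begin{proposition}[Akita and Nakamura]\label{prop:mmeu}
  \hfill
  \begin{enumerate}
    \item
      If $\wpr$ has a costly ambiguity perception representation,
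      then $\wpr^*$ admits a multi-{\meu} representation.
    \item
      Any two multi-{\meu} representations $(u,\bM)$ and $(u',\bM')$
      of one relation satisfy $u\approx u'$ and $\bM=\bM'$.
  \end{enumerate}
\end{proposition}

\begin{theorem}[Akita and Nakamura]\label{thm:id}
  Suppose that $\wpr$ has a costly ambiguity perception representation
  and that $(u',\bM^*)$ is a multi-{\meu} representation of $\wpr^*$.
  For a vNM function $u$ and a convex cost structure $(\bM,c)$,
  the following are equivalent:
  \begin{enumerate}
    \item they form a costly ambiguity perception representation of $\wpr$;
    \item $u\approx u'$, $\bM\supseteq\bM^*$, and $c=c^\star_u$ on $\bM$.
  \end{enumerate}
\end{theorem}

The original proof constructs $\bM^*$ on the way to the representation.
We reverse the order.
Once Theorem~\ref{thm:rep} is available,
a perception that is optimal at a lottery is easily seen
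to respect $\wpr^*$ on that lottery's support,
and compactness then yields optimal perceptions
that respect $\wpr^*$ everywhere.

\section{Discussion}\label{sec:disc}

\subsection{Polyhedral perceptions}

The proof gives some information beyond Theorem~\ref{thm:rep}.
In the representation $(\bK,c^\star_u)$, every lottery over $n$ acts
has an optimal perception cut out of the simplex
by at most $n$ linear inequalities.

This perception need not belong to $\bM^*$.
For an expected utility maximizer with prior $\pi$, we have $\bM^*=\{\{\pi\}\}$,
whereas \eqref{eq:M} at $\delta[\phi]$ is the half-space
$\{\mu\in\Delta(\Omega)\mid\mu\cdot\phi\ge\pi\cdot\phi\}$.
Accepting such large sets is what shortens the proof.
The extra priors leave the value of the given lottery unchanged
and can only lower the values of other lotteries,
so they do no harm in a maximum.

The argument is one-sided for the same reason.
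It does not cover the variant in Section~5.4 of \citet{AN2026}
in which the {\dm} likes ex ante randomization and minimizes over perceptions.

\subsection{Related literature}

The only earlier proof of Theorem~\ref{thm:rep} that we know
is that of \citet{AN2026}.
They send lotteries to bounded continuous functions
on the unit ball of another function space,
and check that preference descends to the image and is monotone there.
They then use the theory of niveloids \citep{CMMR2014},
a separation argument, and upper hemicontinuity of the subdifferential
to select subgradients consistent with $\wpr^*$.
Our proof of Theorem~\ref{thm:rep} has none of these steps
and does not involve $\wpr^*$.
We keep their passage to utility vectors and their formula \eqref{eq:cost},
and our rescaling of lotteries is close to the one
by which they show that their domain is a cone.
The two timing axioms are also used by \citet{KZ2020},
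who study a costless minimization over perceptions by way of $\wpr^*$.

The construction \eqref{eq:M} has two antecedents.
One is the \emph{natural extension} of \citet[Chapter~3]{Walley1991}.
If $v_i$ is read as a lower prevision of $\phi_i$,
then $H_M$ is its natural extension,
and the pair of linear programs below is the usual way to compute it.
The other is the use of half-spaces of priors
to represent functionals of a single act,
as in the proof of Theorem~3.4 of \citet{JXZ2020};
see also the half-space closure of \citet{CFIL2022}.
For a lottery, one set of priors has to serve several acts at once.
Our observation is that a subgradient with respect to their weights
positions the half-spaces so that their intersection does so.

The remaining devices are familiar.
Translation equivariance, the passage from quasiconvexity to convexity,
and the conjugate cost are handled as in \citet{MMR2006},
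with the inequalities reversed.
Uniqueness of a convex monotone cost rests on conjugate duality,
as in \citet{DDMO2017}, and Lemma~\ref{lem:sep} below adapts
the separation and monotone-extension arguments of \citet{AN2026}.
The link between local utilities and the relation $\wpr^*$,
which underlies Lemma~\ref{lem:core},
is studied for choice under risk by \citet{CMM2017}.

\appendix

\section{Preliminaries}

\subsection{Standard results}

Theorem~\ref{thm:rep} relies on four textbook facts.

\begin{enumerate}[label=(F\arabic*)]
  \item\label{F:hm}
    A complete, transitive, mixture continuous relation on a convex set,
    for which $p\sim q$ implies $\half p+\half p'\sim\half q+\half p'$
    for all $p'$,
    has a mixture linear representation.
    It is unique up to positive affine transformations \citep{HM1953}.
  \item\label{F:sub}
    If $G\colon\R^n_+\to\R$ is convex and $w\in\R^n_{++}$,
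    then some $v\in\R^n$ satisfies $G(a)\ge G(w)+(a-w)\cdot v$
    for all $a\in\R^n_+$ \citep[Theorem~23.4]{Rockafellar1970}.
  \item\label{F:lp}
    If a linear program is feasible and has a finite value,
    then it and its dual both have optimal solutions, and their values agree
    \citep[Chapter~7]{Schrijver1986}.
  \item\label{F:bl}
    The space $\bK$ is compact, by the Blaschke selection theorem
    \citep[Section~1.8]{Schneider2014}.
\end{enumerate}

Directly from its definition, $H_M(\phi)$ is nondecreasing and concave in $\phi$,
and $H_M(\alpha\phi+t)=\alpha H_M(\phi)+t$ for $\alpha\ge0$ and $t\in\R$.
As a function of $M$, it is continuous and nonincreasing.

\subsection{Supporting perceptions}

Let $\cC$ be the set of finitely supported nonnegative measures on $\Phi$,
and let $|x|$ be the total mass of $x\in\cC$.
A function $W\colon\cC\to\R$ has the \emph{substitution property} if
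\begin{equation}\label{eq:S}
  \psi\ge\sum_{i=1}^na_i\phi_i+t
  \quad\Longrightarrow\quad
  W(x+r\delta[\psi])\ge W\Bigl(x+r\sum_{i=1}^na_i\delta[\phi_i]\Bigr)+rt
\end{equation}
for all $x\in\cC$, $r\ge0$, $n\ge1$, $a\in\R^n_+$, $t\in\R$, and
$\psi,\phi_1,\dots,\phi_n\in\Phi$.

\begin{proposition}\label{prop:key}
  Let $W\colon\cC\to\R$ be convex and have the substitution property.
  For each nonzero $x\in\cC$, there is $M\in\bK$ such that
  \[
    \pair{H_M,y}-W(y)\le\pair{H_M,x}-W(x)\qquad\text{for all }y\in\cC.
  \]
\end{proposition}

\begin{proof}
  Write $x=\sum_{i=1}^nw_i\delta[\phi_i]$ with $w\in\R^n_{++}$.
  The function $G(a)=W(\sum_ia_i\delta[\phi_i])$ is convex on $\R^n_+$.
  By \ref{F:sub}, there is $v\in\R^n$ with $G(a)\ge a\cdot v-k$
  for all $a\in\R^n_+$, where $k=w\cdot v-W(x)$.
  Define $M$ by \eqref{eq:M}.
  For each $\psi\in\Phi$, consider the linear program
  \[
    \mathrm{LP}(\psi):\qquad
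    \text{maximize }a\cdot v+t\text{ over }(a,t)\in\R^n_+\times\R
    \text{ subject to }\sum_ia_i\phi_i+t\le\psi.
  \]
  It is feasible: take $a=0$ and $t=\min_\omega\psi(\omega)$.
  With a multiplier $\mu(\omega)\ge0$ for each state,
  its dual minimizes $\mu\cdot\psi$
  subject to $\sum_\omega\mu(\omega)=1$ and $\mu\cdot\phi_i\ge v_i$ for all $i$,
  that is, over $\mu\in M$.

  Let $y=\sum_jr_j\delta[\psi_j]\in\cC$, and
  let $(a^j,t_j)$ be feasible for $\mathrm{LP}(\psi_j)$.
  Applying \eqref{eq:S} to the atoms of $y$ one at a time gives
  \begin{equation}\label{eq:key}
    W(y)\ge G\Bigl(\sum_jr_ja^j\Bigr)+\sum_jr_jt_j
    \ge\sum_jr_j\,(a^j\cdot v+t_j)-k.
  \end{equation}
  The case $y=\delta[\psi]$ bounds the value of $\mathrm{LP}(\psi)$
  by $W(\delta[\psi])+k$.
  By \ref{F:lp}, the polytope $M$ is therefore nonempty,
  and $\mathrm{LP}(\psi)$ has an optimal solution with value $H_M(\psi)$.
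  Using optimal solutions in \eqref{eq:key} gives $\pair{H_M,y}-W(y)\le k$.
  Finally, $k\le\pair{H_M,x}-W(x)$ because $v_i\le H_M(\phi_i)$ for all $i$.
\end{proof}

\section{Proofs}

\subsection{Auxiliary lemmas}

Throughout this subsection, assume Axioms~\ref{ax:reg}--\ref{ax:ubd}.

\begin{lemma}\label{lem:U}
  Some surjective vNM function represents the ranking of constant acts.
  For each such function $u$, there is $U\colon\lott(\Phi)\to\R$ such that
  $P\mapsto U(P_u)$ represents $\wpr$ and $U(\delta[t])=t$ for all $t\in\R$.
\end{lemma}

\begin{proof}
  By Axiom~\ref{ax:time},
  \begin{equation}\label{eq:const}
    \delta[\lambda p+(1-\lambda)q]\sim\lambda\delta[p]+(1-\lambda)\delta[q].
  \end{equation}
  Hence, the ranking of constant acts is mixture continuous
  by Axiom~\ref{ax:reg} and satisfies the independence condition in \ref{F:hm}
  by Axiom~\ref{ax:mon}.
  Let $u$ be any mixture linear representation of it.
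  Exchanging acts one at a time in Axiom~\ref{ax:mon} shows that,
  for any probability weights $\lambda_i$,
  \begin{equation}\label{eq:mon}
    u\circ f_i\ge u\circ g_i\text{ for all }i
    \quad\Longrightarrow\quad
    \sum_i\lambda_i\delta[f_i]\wpr\sum_i\lambda_i\delta[g_i].
  \end{equation}
  If $u$ were constant, \eqref{eq:mon} would make all lotteries
  indifferent to one constant act.
  So the range of $u$ is a nondegenerate interval.
  By Axiom~\ref{ax:ubd} and \eqref{eq:const},
  it contains $2t-t'$ whenever it contains $t$ and $t'$.
  It is therefore $\R$.

  For each $\phi\in\Phi$, fix an act $f_\phi$ with $u\circ f_\phi=\phi$.
  The map $P\mapsto P_u$ is onto $\lott(\Phi)$, and \eqref{eq:mon} gives
  $P\sim\sum_\phi P_u(\phi)\delta[f_\phi]$.
  Thus, $P_u$ determines the indifference class of $P$.
  Also by \eqref{eq:mon}, each $P$ is ranked between two constant acts.
  Mixture continuity, connectedness of $[0,1]$, and \eqref{eq:const}
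  then give a constant act $\bar P$ with $\delta[\bar P]\sim P$.
  Put $U(P_u)=u(\bar P)$.
\end{proof}

The surjections $f\mapsto u\circ f$ and $P\mapsto P_u$ preserve mixtures,
and the first maps the constant acts onto the constant vectors.
We may therefore apply the axioms to $U$, with vectors in place of acts.

\begin{lemma}\label{lem:W}
  The function $U$ extends to a convex function $W\colon\cC\to\R$
  with the substitution property.
\end{lemma}

\begin{proof}
  \emph{Extension.}
  For $x\in\cC$ and $s>0$ with $s\ge|x|$, define $x^s\in\lott(\Phi)$ by
  \begin{equation}\label{eq:scale}
    x^s=\sum_\phi\frac{x(\phi)}{s}\,\delta[s\phi]
      +\Bigl(1-\frac{|x|}{s}\Bigr)\delta[0].
  \end{equation}
  If $s'>s$, we obtain $x^{s'}$ from $x^s$ by replacing each $\delta[s\phi]$
  with $(s/s')\delta[s'\phi]+(1-s/s')\delta[0]$.
  By Axiom~\ref{ax:time}, the number $W(x)=U(x^s)$ is thus independent of $s$.
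  Taking $s=1$ shows that $W$ extends $U$.

  For fixed $s$, the map $x\mapsto x^s$ preserves mixtures,
  so $W$ is quasiconvex by Axiom~\ref{ax:ante}.
  Next, given $x\in\cC$, $r\ge0$, and $s>|x|+r$,
  there is a single $m\in\lott(\Phi)$ such that
  \begin{equation}\label{eq:split}
    (x+rl)^s=\frac rs\sum_\phi l(\phi)\delta[s\phi]+\Bigl(1-\frac rs\Bigr)m
    \qquad\text{for all }l\in\lott(\Phi).
  \end{equation}
  Axioms~\ref{ax:mon}--\ref{ax:time} therefore give the following.
  \begin{enumerate}[label=(\alph*)]
    \item\label{W:mon}
      $W(x+r\delta[\phi])$ is nondecreasing in $\phi$.
    \item\label{W:mix}
      $W(x+r\delta[\lambda\phi+(1-\lambda)\psi])
      \ge W(x+r\lambda\delta[\phi]+r(1-\lambda)\delta[\psi])$
      for $\lambda\in[0,1]$, with equality if $\psi$ is constant.
  \end{enumerate}

  \emph{Constants.}
  We claim that
  \begin{equation}\label{eq:trans}
    W(x+r\delta[t])=W(x)+rt\qquad\text{for all }t\in\R.
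  \end{equation}
  With $s$ and $m$ as in \eqref{eq:split}, let $\lambda=1-r/s>0$.
  The left side of \eqref{eq:trans} is $U(\lambda m+(1-\lambda)\delta[st])$.
  By Axiom~\ref{ax:time}, the right side is
  $U(\lambda\delta[W(x)/\lambda]+(1-\lambda)\delta[st])$.
  The two sides agree at $t=0$, since $(x+r\delta[0])^s=x^s$.
  By Axiom~\ref{ax:ind}, they agree at every $t$.

  \emph{Convexity.}
  Let $x,y\in\cC$ and $\lambda\in[0,1]$.
  By \eqref{eq:trans}, $W$ vanishes at
  $x'=x+\delta[-W(x)]$ and at $y'=y+\delta[-W(y)]$.
  By quasiconvexity and \eqref{eq:trans},
  \[
    0\ge W(\lambda x'+(1-\lambda)y')
    =W(\lambda x+(1-\lambda)y)-\lambda W(x)-(1-\lambda)W(y).
  \]

  \emph{Substitution.}
  Let $\psi\ge\sum_ia_i\phi_i+t$ with $a\in\R^n_+$,
  and put $\beta=1+\sum_ia_i$.
  Then
  \[
    W(x+r\delta[\psi])
    =W(x+r\beta\,\delta[\psi/\beta])
    \ge W\Bigl(x+r\sum_ia_i\delta[\phi_i]+r\delta[t]\Bigr).
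  \]
  The equality follows from \ref{W:mix} and \eqref{eq:trans},
  because $\psi/\beta$ is the mixture of $\psi$ and $0$
  with weight $1/\beta$ on $\psi$.
  The inequality follows from \ref{W:mon} and repeated use of \ref{W:mix},
  because $\psi/\beta$ dominates the mixture of $\phi_1,\dots,\phi_n,t$
  with weights $a_1/\beta,\dots,a_n/\beta,1/\beta$.
  Now \eqref{eq:trans} gives \eqref{eq:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}\label{subsec:pf_rep}

\emph{Necessity.}
Let \eqref{eq:rep} represent $\wpr$.
Since $\inf c=0$, it assigns to each lottery over constant acts
the expectation of $u$.
As $u$ is onto, $\succ$ is nonempty and Axiom~\ref{ax:ubd} holds.
Along a segment of lotteries, \eqref{eq:rep} is a maximum of affine functions
with uniformly bounded slopes, so it is continuous and convex.
This gives Axioms~\ref{ax:reg} and~\ref{ax:ante}.
Axioms~\ref{ax:mon}--\ref{ax:time} hold because every $H_M$
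is nondecreasing, is concave, and preserves mixtures with constants.
Replacing $p$ with $q$ in $\lambda P+(1-\lambda)\delta[p]$
changes \eqref{eq:rep} by $(1-\lambda)(u(q)-u(p))$ regardless of $P$,
which gives Axiom~\ref{ax:ind}.

\emph{Sufficiency.}
Take $u$ and $U$ from Lemma~\ref{lem:U}.
The function \eqref{eq:cost} is
\[
  c^\star_u(M)=\sup_{l\in\lott(\Phi)}\bigl[\pair{H_M,l}-U(l)\bigr].
\]
As a supremum of continuous nonincreasing functions on $\bK$,
it is lower semicontinuous and nonincreasing.
Fix $m\in\lott(\Phi)$.
By definition, $U(m)\ge\pair{H_M,m}-c^\star_u(M)$ for every $M\in\bK$.
By Lemma~\ref{lem:W} and Proposition~\ref{prop:key},
there is an $M$ for which the supremum is attained at $l=m$,
and for this $M$ equality holds.
Thus,
\begin{equation}\label{eq:max}
  U(m)=\max_{M\in\bK}\bigl[\pair{H_M,m}-c^\star_u(M)\bigr].
\end{equation}
Taking $m=\delta[0]$ gives $\min c^\star_u=0$.
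By \ref{F:bl}, $(\bK,c^\star_u)$ is a cost structure,
and together with $u$ it represents $\wpr$.
\qed

\subsection{Lemmas for identification}

Give $\R^\Phi$ the product topology.
Its continuous linear functionals are the maps $\pair{\cdot,b}$
with $b$ a finitely supported signed measure on $\Phi$.
We use two facts about locally convex Hausdorff spaces
\citep[Corollary~5.80 and Theorem~7.6]{AB2006}.
A point outside a nonempty closed convex set
is strictly separated from it by a continuous linear functional.
A proper lower semicontinuous convex function
is the supremum of its continuous affine minorants.

The map $M\mapsto H_M$ into $\R^\Phi$ is continuous and preserves mixtures.
By separation in $\R^\Omega$, we have $H_M\ge H_L$ exactly when $M\subseteq L$;
in particular, the map is injective.
Note also that $\pair{H_M,x^s}=\pair{H_M,x}$ for $x^s$ as in \eqref{eq:scale}.

\begin{lemma}\label{lem:sep}
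  Let $\bM\subseteq\bK$ be nonempty, compact, and convex.
  \begin{enumerate}
    \item
      For each $L\in\bK\setminus\bM$, there are $l,m\in\lott(\Phi)$ such that
      $\pair{H_M,l-m}\ge0>\pair{H_L,l-m}$ for all $M\in\bM$.
    \item
      If $(\bM,c)$ is a convex cost structure and
      $U(m)=\max_{M\in\bM}[\pair{H_M,m}-c(M)]$ on $\lott(\Phi)$, then
      $c(L)=\sup_m[\pair{H_L,m}-U(m)]$ for all $L\in\bM$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)
  Separation gives $b$ and $t$ with
  $\pair{H_M,b}\ge t>\pair{H_L,b}$ for all $M\in\bM$.
  Write $b-\delta[t]=x-y$ with $x,y\in\cC$,
  and take $l=x^s$ and $m=y^s$ for large $s$.

  (ii)
  The supremum is at most $c(L)$ by the formula for $U$.
  For the reverse inequality, define $\gamma\colon\R^\Phi\to[0,\infty]$ by
  $\gamma(V)=\min\{c(M)\mid M\in\bM,\ H_M\ge V\}$,
  with $\min\emptyset=\infty$.
  This function is convex and nondecreasing,
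  and $\gamma(H_M)=c(M)$ on $\bM$ because $c$ is nonincreasing.
  In particular, it is proper.
  It is lower semicontinuous, since $\{\gamma\le k\}$ is the sum of
  the compact set $\{H_M\mid M\in\bM,\ c(M)\le k\}$ and
  the closed set $-\R^\Phi_+$.
  So for each real $r<c(L)$, there are $b$ and $k$ with
  $\pair{\cdot,b}-k\le\gamma$ and $\pair{H_L,b}-k>r$.
  Starting where $\gamma$ is finite and sending one coordinate to $-\infty$
  shows that $b\in\cC$.
  For large $s$, we get
  $U(b^s)=\max_{M\in\bM}[\pair{H_M,b}-\gamma(H_M)]\le k$,
  and hence $\pair{H_L,b^s}-U(b^s)>r$.
\end{proof}

Now assume the axioms and take any $u$ and $U$ as in Lemma~\ref{lem:U}.
Whether $P\wpr^*Q$ holds depends only on $P_u$ and $Q_u$,
so we may view $\wpr^*$ as a relation on $\lott(\Phi)$.
For nonempty $F\subseteq\Phi$, define the compact convex set
\[
  \bK_F=\{M\in\bK\mid\pair{H_M,l-l'}\ge0
    \text{ for all }l,l'\in\lott(F)\text{ with }l\wpr^*l'\}.
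\]

\begin{lemma}\label{lem:core}
  For each $m\in\lott(\Phi)$, the maximum in \eqref{eq:max}
  is attained in $\bK_\Phi$.
  Moreover, $(u,\bK_\Phi)$ is a multi-{\meu} representation of $\wpr^*$.
\end{lemma}

\begin{proof}
  Let $O(m)$ be the nonempty compact set of maximizers in \eqref{eq:max},
  and let $F\subseteq\Phi$ be nonempty and finite.
  Suppose first that the support of $m$ contains $F$.
  Given $l\wpr^*l'$ in $\lott(F)$,
  write $m=\lambda l+(1-\lambda)m'$ with $\lambda\in(0,1)$ and
  $m'\in\lott(\Phi)$.
  For $M\in O(m)$,
  \[
    U(m)\ge U(\lambda l'+(1-\lambda)m')
    \ge\pair{H_M,\lambda l'+(1-\lambda)m'}-c^\star_u(M)
    =U(m)-\lambda\pair{H_M,l-l'}.
  \]
  Thus, $O(m)\subseteq\bK_F$.

  For arbitrary $m$, let $m_j=(1-1/j)m+e/j$, where $e$ is uniform on $F$,
  and pick $M_j\in O(m_j)\subseteq\bK_F$.
  Along a subsequence, $M_j$ converges to some $M\in\bK_F$.
  Since $c^\star_u$ is lower semicontinuous and
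  $U$ is continuous along segments by \eqref{eq:max},
  \[
    c^\star_u(M)\le\lim_j\bigl[\pair{H_{M_j},m_j}-U(m_j)\bigr]
    =\pair{H_M,m}-U(m).
  \]
  Hence, $O(m)$ meets $\bK_F$ for every finite $F$.
  These sets decrease as $F$ grows, and their intersection is $\bK_\Phi$.
  By compactness, $O(m)$ meets $\bK_\Phi$.

  So \eqref{eq:max} holds with $\bK_\Phi$ in place of $\bK$.
  It follows that $l\wpr^*l'$ whenever $\pair{H_M,l-l'}\ge0$
  for all $M\in\bK_\Phi$.
  The converse is the definition of $\bK_\Phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mmeu}}

Part~(i) follows from Theorem~\ref{thm:rep} and Lemma~\ref{lem:core}.
In part~(ii), $u$ and $u'$ rank constant acts alike,
so $u\approx u'$ by \ref{F:hm}, and we may take $u=u'$.
If some $L$ belonged to just one of $\bM$ and $\bM'$,
Lemma~\ref{lem:sep}(i) would give two lotteries
on which the representations disagree.
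\qed

\subsection{Proof of Theorem~\ref{thm:id}}

By Axiom~\ref{ax:mon}, $\wpr$ and $\wpr^*$ agree on constant acts,
where $u'$ represents them.
By \ref{F:hm}, each of (i) and (ii) thus implies $u\approx u'$,
which we now assume.
Take $U$ from Lemma~\ref{lem:U}.
Lemma~\ref{lem:core} and Proposition~\ref{prop:mmeu}(ii) give $\bM^*=\bK_\Phi$.

Under (ii), we have $\bK_\Phi\subseteq\bM\subseteq\bK$,
so \eqref{eq:max} and Lemma~\ref{lem:core} give (i).
Under (i), the function \eqref{eq:rep} takes the value $u(\bar P)=U(P_u)$
at each $P$, so $c=c^\star_u$ on $\bM$ by Lemma~\ref{lem:sep}(ii).
If $L\notin\bM$, the pair from Lemma~\ref{lem:sep}(i) satisfies $l\wpr^*m$
by \eqref{eq:rep}, while $\pair{H_L,l-m}<0$.
Hence, $L\notin\bK_\Phi=\bM^*$.
\qed

\end{document}
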